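# Ultimate Sensitivity of Density-Fluctuation Thermometry in a Quantum Degenerate Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much information on temperature a density image of an ideal Fermi gas contains, allowing every possible analysis. For column images of a trapped cloud, the limit is reached by a weighted atom count whose weight is set by the Pauli-suppressed noise. It exceeds the information used in noise thermometry by at least the order of the atom number per probe volume. For a uniform gas imaged with losses and background, we find the optimal low-temperature scaling in one, two and three dimensions, and a pair-correlation filter that attains it.

---

The exclusion principle makes a cold Fermi gas quieter than a classical one. Sanner *et al.* [1] and Müller *et al.* [2] observed this suppression of atom shot noise and used it to measure temperature. Through the fluctuation-dissipation theorem the method extends to interacting gases [3,4], and it is now applied to dephased fermions and polar molecules [5,6]. Continuum microscopes have carried it to the scale of single atoms. Dixmerias *et al.* [7] use exact variances in probe areas holding about one atom, and de Jongh *et al.* [8] fit the pair correlation function.

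Each of these thermometers keeps one feature of the image, and higher correlations might contain much more. The general benchmark is the quantum limit set by the heat capacity [9], which density imaging need not reach. The limits of profile fits have been studied by simulation [10], and losses and false counts are known to reduce Fisher information [11]. We know of no earlier determination of the information in the whole image.

Here we obtain this information and construct thermometers that extract it. The weights follow standard ideas, namely generalized least squares and optimal quadratic estimation [12]. The new ingredient is an upper bound that holds for every function of the image, and hence for correlations of all orders, maximum likelihood and neural networks.

We consider one spin component in the grand canonical ensemble, with known mean atom number $N$ and reduced temperature $t=T/T_F$. A dot denotes $T\,d/dT$ at fixed $N$. Each atom is registered with probability $\eta$, and false counts form an independent Poisson background of density $b$. Averaging a statistic $F$ over many images, $M$ in number, gives

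$$
\frac{\Delta T}{T}=\frac1{\sqrt{M I_F}},\qquad I_F=\frac{(d\langle F\rangle/d\ln T)^2}{\operatorname{Var}F}.
$$

The supremum $I=\sup_F I_F$ is the Fisher information on $\ln T$. We write $I_{\rm lin}$ for the supremum over weighted counts $N_\varphi=\sum_i\varphi(x_i)$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constants that depend only on the parameters held fixed. The results are stated first, and the proofs are in the supplementary material.

The first result concerns the geometry of Ref. [1], with the trap taken to be isotropic with frequency $\omega$. The cloud is imaged along one axis. Ballistic expansion only rescales the image [1,13], so we use in-trap coordinates. Let $n(x)$ be the column density in the local density approximation and $n_0$ its peak value at $T=0$. The Pauli-suppressed variance profile measured in Ref. [1] is $\sigma=k_BT\,\partial n/\partial\mu$. Including detection noise, it becomes

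$$
W=b+\eta(1-\eta)n+\eta^2\sigma .
$$

**Result 1.** *Fix $0<\eta\le1$ and $b/n_0\ge0$.*

*(a) At any fixed $t>0$, as $N\to\infty$,*

$$
I=[1+o(1)]\;\eta^2\!\int d^2x\,\frac{\dot n^2}{W}. \tag{1}
$$

*The count with weight $\varphi=\eta\dot n/W$, cut off far outside the cloud, comes arbitrarily close to this value.*

*(b) At fixed $t$, take $M_p$ disjoint probe volumes within a fixed multiple of the cloud radius. Any weighted sum of their variances has $I_F\lesssim M_p$.*

*(c) If $\eta<1$ and $b>0$, then uniformly for small $t$ and $k_BT\ge\hbar\omega\ln(1/t)$,*

$$
I-I_{\rm lin}\lesssim\frac{\hbar\omega}{k_BT}\,I_{\rm lin}. \tag{2}
$$

Pauli suppression is thus best used as a weight, because it tells us where the mean profile is measured most quietly. The gain over the variance thermometer is at least of order $N/M_p$, with a $t$-dependent constant. This ratio is the mean atom number per probe volume. The largest probe volumes of Ref. [1] held more than $10^4$ atoms.

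At low temperature, Eq. (1) gives

$$
\frac IN\simeq
\begin{cases}
\dfrac{2\pi^4}{3}\,t^3\ln\dfrac1t, & \eta=1,\ b=0,\\[3mm]
\dfrac{4\pi^4}{3}\,\eta^2t^4\displaystyle\int_0^1\frac{(2v-1)^2\,dv}{b/n_0+\eta(1-\eta)(1-v)^2}, & b>0 .
\end{cases} \tag{3}
$$

Processing an image cannot add information. The first line therefore bounds every detector that responds only to transverse atom positions, whatever its resolution or photon noise. It lies far below the quantum limit $\pi^2t$.

The variance is linear in $T$, whereas the profile changes only as $T^2$. This suggested that fluctuations become the more sensitive thermometer in very cold clouds [1]. Equation (2) shows that, for statistical errors with an imperfect detector, no such crossover occurs until $k_BT$ is within a logarithmic factor of $\hbar\omega$.

In a uniform gas the profile is flat, and all information lies in the fluctuations. Let $n$ now be the density, $K(r)$ the one-body density matrix, and $Z$ the density of counts minus its mean. Define the pair filter

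$$
Q=\iint_{x\ne y}K(x-y)\dot K(x-y)\,Z(dx)Z(dy), \tag{4}
$$

with its weight evaluated at the working temperature.

**Result 2.** *Consider a periodic box in $d$ dimensions with all coordinates resolved, in the large-volume limit. Fix $0<\eta<1$ and $b/n>0$. As $t\to0$,*

$$
I\asymp I_Q\asymp
\begin{cases}
Nt^3,&d=1,\\ Nt^4\ln(1/t),&d=2,\\ Nt^4,&d=3.
\end{cases} \tag{5}
$$

*The summed variance of cubic probe volumes of side $a\ge1/k_F$ has $I_F\lesssim Nt^4(k_Fa)^{2-d}$. For $d=3$, up to terms that vanish with $t$,*

$$
\frac{\eta^4n^2}{(b+\eta n)^2+5\eta^3n^2}\le\frac{80\,I_Q}{7\pi^4Nt^4}\le\frac{80\,I}{7\pi^4Nt^4}\le\frac{\eta^4n^2}{b^2}\Big(1+\frac{6\eta}{1-\eta}\Big). \tag{6}
$$

The two ends of Eq. (6) agree as $\eta\to0$. In two dimensions, the geometry of Refs. [7,8], no single probe size is optimal. The filter gains a factor $\ln(1/t)$ by combining all distances from $1/k_F$ to $\hbar v_F/k_BT$. Three-body and higher correlations can improve on it only by a bounded factor.

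Both results rest on one property of free fermions. The response of an arbitrary statistic to temperature can be written exactly in terms of its change when one or two counts are added. Independent randomness in the image limits how large those changes can be. That randomness comes from the detector, or from the many independent levels of motion along the line of sight.

Our bounds concern statistical errors for a known trap and atom number. They do not affect the value of noise thermometry when the equation of state is unknown or technical drifts dominate. Result 2 needs both loss and background, and the uniform gas with perfect detection remains open.

In summary, we have found the precision limit for column images of a trapped ideal Fermi gas, and its low-temperature scaling for imperfect images of a uniform gas. A linear statistic suffices in the first case and a quadratic one in the second.

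## Supplementary material

We set $\hbar=k_B=m=1$. The one-particle Hamiltonian is $h$, the Fermi function is $f$, and $K=f(h)$. Operator norms $\|\cdot\|_2$ are Hilbert–Schmidt norms.

### Response of an arbitrary statistic

The registered atoms form a determinantal process with kernel $\kappa=\eta K$ [14]. For column images we label atoms by their transverse position $x$ and their level $l$ along the line of sight. Then $\kappa=\bigoplus_l\kappa_l$, and these layers are independent. In Result 2 there is a single layer.

Choose $\theta$ with $\|\kappa\|<\theta\le1$. We generate the registered atoms by keeping each point of a parent process $X$, of kernel $k=\kappa/\theta$, with probability $\theta$. With $L=k/(1-k)$, a configuration $X$ has weight $\det L(X,X)/\det(1+L)$. Define

$$
C(x,y)=L(x,y)-L(x,X)L(X,X)^{-1}L(X,y).
$$

Adding points to $X$ multiplies its weight by the corresponding minor of $C$ [15]. As a Schur complement, $C$ obeys $0\le C\le L$.

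Let $D_xG=G(X\cup x)-G(X)$. Under a change $\delta k$ of the kernel, every bounded $G$ satisfies

$$
\delta\langle G\rangle=\int\delta k(x,x)\langle D_xG\rangle-\iint\delta k(y,x)\langle C(x,y)D_xD_yG\rangle . \tag{7}
$$

To prove this, take $G=\prod_{x\in X}[1+u(x)]$ with $-1\le u\le0$, so that $D_xG=u(x)G$. The Fredholm series for a determinant and its first minor give

$$
\langle G\rangle=\det(1+uk),\qquad\langle CG\rangle=\det(1+uk)\,k(1+uk)^{-1}.
$$

Equation (7) is then the identity

$$
\delta\ln\det(1+uk)=\operatorname{Tr}[u\,\delta k]-\operatorname{Tr}[uk(1+uk)^{-1}u\,\delta k].
$$

Both sides of Eq. (7) are finite signed measures applied to $G$, since $\iint|\delta k\,C|\le\|\delta k\|_2\|L\|_2$. Such measures are determined by their generating functionals, which proves Eq. (7). Setting $u=0$ also gives $\langle C\rangle=k$.

Let $\psi$ be the derivative of the log-likelihood of the image with respect to $\ln T$. Then $d\langle F\rangle/d\ln T=\operatorname{Cov}(F,\psi)$ and $I=\operatorname{Var}\psi$.

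Covariance with $N_\varphi$ has two parts. The atoms contribute the response to weighting their distribution by $e^{\epsilon N_\varphi}$, which changes $\kappa$ at the rate

$$
\kappa'=\tfrac12(\varphi\kappa+\kappa\varphi)-\kappa\varphi\kappa .
$$

The background contributes $b\int\varphi\langle D_xF\rangle$. Let $\rho=\sum_l\kappa_l(x,x)$, and let $\Sigma$ be the covariance operator of the registered density. The diagonal of $\kappa'$, summed over layers, is $\Sigma\varphi$. Put

$$
e=\dot\rho-(b+\Sigma)\varphi,\qquad\Delta=\dot\kappa-\kappa',\qquad J(x,y)=\sum_l\Delta_l(x,y)C_l(x,y).
$$

Let $g_1$ and $g_2$ be the averages of $D_xF$ and $D_xD_yF$ at fixed $X$. Applying Eq. (7) to the conditional mean of $F$ gives

$$
\operatorname{Cov}(F,\psi-N_\varphi)=\Big\langle\int e\,g_1-\theta\iint Jg_2\Big\rangle . \tag{8}
$$

We now bound $g_1$ and $g_2$ in two ways.

For a Poisson process of density $b$, every square-integrable $F$ satisfies $\operatorname{Var}F=\sum_{p\ge1}(b^p/p!)\int\langle D^pF\rangle^2$ [16]. Taking $\theta=1$ and applying this at fixed $X$,

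$$
\operatorname{Var}F\ge\Big\langle b\int g_1^2+\frac{b^2}2\iint g_2^2\Big\rangle . \tag{9}
$$

For $\theta<1$ we instead use the independent variables that decide which points of $X$ are kept. Centered and normalized, these variables and their pair products are orthonormal. The coefficients of $F$ are $\sqrt{\theta(1-\theta)}\,g_1$ and $\theta(1-\theta)g_2$, evaluated with the points concerned removed from $X$. We apply Bessel's inequality and convert sums over points to integrals using the minors of $C$:

$$
\operatorname{Var}F\ge\Big\langle\theta(1-\theta)\int c\,g_1^2+\frac{\theta^2(1-\theta)^2}2\iint c_2\,g_2^2\Big\rangle . \tag{10}
$$

Here $c(x)=\sum_lC_l(x,x)$ and $c_2(x,y)=c(x)c(y)-\sum_lC_l(x,y)^2$.

Applying the Cauchy–Schwarz inequality to Eq. (8) and maximizing over $F$ yields

$$
\operatorname{Var}(\psi-N_\varphi)\le\frac1b\int e^2+\frac2{b^2}\Big\langle\iint J^2\Big\rangle\qquad(\theta=1), \tag{11}
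$$

$$
\operatorname{Var}(\psi-N_\varphi)\le\frac1{\theta(1-\theta)}\Big\langle\int\frac{e^2}c\Big\rangle+\frac2{(1-\theta)^2}\Big\langle\iint\frac{J^2}{c_2}\Big\rangle\qquad(\theta<1). \tag{12}
$$

### Trapped cloud at fixed temperature

Write $V=\omega^2x^2/2$ and $\epsilon_l=\omega(l+\frac12)$. Then $N=E_F^3/6\omega^3$ and $n_0=E_F^2/4\pi\omega$. We use Mehler's formula and a contour representation of $f$:

$$
e^{-zh_\perp}(x,y)=\frac{\omega}{2\pi\sinh\omega z}\,e^{-\frac\omega4[(x+y)^2\tanh\frac{\omega z}2+(x-y)^2\coth\frac{\omega z}2]},
$$

$$
f(E)=\int_{\operatorname{Re}z=\tau}\frac{dz}{2\pi i}\,\frac{\pi T}{\sin\pi Tz}\,e^{z(\mu-E)},\qquad0<\tau<1/T . \tag{13}
$$

In this section $E_F=1$, $t$ is fixed, and $\omega\to0$. Since $|\sinh\omega z|\ge\omega\tau$, dominated convergence applies to Eq. (13) and its derivatives. Thus $\mu$, $\dot\mu$ and the exact profiles $n/n_0$, $\dot n/n_0$, $\sigma/n_0$ tend to their local density values. With $\zeta=(\mu-V)/T$ and $\mathcal F_\nu=-\mathrm{Li}_\nu(-e^\zeta)$, these are

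$$
(n,\ \sigma,\ \dot n)=\frac{T^2}{2\pi\omega}\Big(\mathcal F_2,\ \mathcal F_1,\ 2\mathcal F_2-(\zeta-\dot\mu/T)\mathcal F_1\Big). \tag{14}
$$

Because $f$ is bounded away from 1, we can fix $\theta<1$ even for $\eta=1$. Both $k$ and $L$ then lie between constant multiples of $e^{-h/T}$. The diagonal of this operator in layer $l$ is

$$
p_l(x)=(1-e^{-\omega/T})e^{-l\omega/T}p(x),\qquad p(x)\asymp\omega^{-1}e^{-(2V/\omega)\tanh(\omega/2T)} .
$$

In particular $n\lesssim p$, $|\dot n|\lesssim(1+V)p$, and $\int(1+V)^2p\lesssim N$.

We first control the denominators in Eq. (12). The variables $C_l(x,x)$ are independent, lie in $[0,Ap_l]$, and have mean at least $A'p_l$, for constants $A,A'>0$. By convexity, for $\alpha\ge0$,

$$
\langle e^{-\alpha C_l(x,x)/p}\rangle\le\exp\Big[-\frac{A'}{2A}\min(1,\alpha Ap_l/p)\Big].
$$

We multiply over $l$ and compare the sum in the exponent with an integral. This gives $\langle e^{-\alpha c/p}\rangle\le(1+A_1\omega\alpha)^{-A_2/\omega}$ with positive constants. Integration over $\alpha$ yields

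$$
\langle1/c(x)\rangle\lesssim1/p(x). \tag{15}
$$

The same argument applies if we keep only the even or only the odd layers, and also omit any one layer.

Take $\varphi=\chi\eta\dot n/W$, built from Eq. (14), where $\chi(V)$ is a smooth cutoff. We have $|\dot f|\lesssim(1+E)e^{-E/T}$ and $\varphi$ is bounded. Cauchy–Schwarz and Mehler's formula therefore give

$$
\Delta_l(x,y)^2\lesssim(1+V(x)+\epsilon_l)(1+V(y)+\epsilon_l)\,p_l(x)p_l(y).
$$

Summing over $l$,

$$
J^2\lesssim\omega\,(1+V(x))(1+V(y))\,p(x)p(y)\sum_lC_l(x,y)^2 .
$$

In term $l$, we bound $c_2$ from below by the even-layer part of $c(x)$ times the odd-layer part of $c(y)$, omitting layer $l$. These two factors and $C_l$ are independent, so Eq. (15) applies to each factor. Using $C^2\le\|L\|C$,

$$
\Big\langle\iint\frac{J^2}{c_2}\Big\rangle\lesssim\omega\int(1+V)^2p\lesssim\omega N .
$$

For the first term of Eq. (12), let $P(x,y)=\sum_lK_l(x,y)^2$. Since $f^2=f-T\partial_\mu f$, the exact profiles satisfy $\int P\,dy=n-\sigma$. Hence, with $W$ built from the exact profiles,

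$$
(b+\Sigma)\varphi(x)=W\varphi(x)+\eta^2\int P(x,y)[\varphi(x)-\varphi(y)]\,dy .
$$

By Cauchy–Schwarz, the square of the last term, integrated against $1/p$, is at most a constant times

$$
\iint P\,[\varphi(x)-\varphi(y)]^2\le\|\nabla\varphi\|_\infty^2\sum_{i=1}^2\|[x_i,K]\|_2^2\lesssim\omega^2N .
$$

Here $\|\nabla\varphi\|_\infty\lesssim\omega$. Also $x_i$ connects only adjacent levels, with matrix elements of order $\sqrt E/\omega$, across which $f$ changes by $O(\omega e^{-E/T})$.

Dominated convergence now shows that $N^{-1}\int e^2/p$ tends to the limit of $N^{-1}\eta^2\int(1-\chi)^2\dot n^2/p$. This is arbitrarily small as $\chi\to1$, and by Eq. (12) so is the upper limit of $N^{-1}\operatorname{Var}(\psi-N_\varphi)$. The last display also gives $\operatorname{Var}N_\varphi=\int W\varphi^2+o(N)$. Together these prove Result 1(a).

For Result 1(b), let $F=\sum_iw_i(N_i-\langle N_i\rangle)^2$, where probe $i$ has area $S_i$. Then $g_2=2w_i$ when both points lie in probe $i$, and zero otherwise. In the region considered $\langle c_2\rangle\gtrsim n_0^2$, so Eq. (10) gives

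$$
\operatorname{Var}F\gtrsim\sum_iw_i^2(n_0S_i)^2 .
$$

We also have $\operatorname{Var}N_i=\int_i(b+\eta n)-\eta^2\iint_iP$ and $\int|\dot P|\,dy\le\sum_l(K_l^2+\dot K_l^2)(x,x)\lesssim n_0$. Thus $|d\operatorname{Var}N_i/d\ln T|\lesssim n_0S_i$, and Cauchy–Schwarz gives $I_F\lesssim M_p$.

To obtain Eq. (3), expand Eq. (14) using $\dot\mu\simeq-\frac{2\pi^2}3t^2E_F$. With $v=V/E_F<1$,

$$
n\simeq n_0(1-v)^2,\qquad\sigma\simeq2tn_0(1-v),\qquad\dot n\simeq\tfrac{2\pi^2}3t^2n_0(2v-1),
$$

and $d^2x=3N\,dv/n_0$. The edge of the cloud has width $t$ in $v$. For $b>0$ it contributes $O(Nt^5)$. For perfect detection it contributes $O(Nt^3)$ and cuts off the logarithm.

### Trapped cloud at low temperature

Now let $\eta<1$, $b\asymp n_0$, and $T/\omega\ge\ln(1/t)$ with $t$ small. We take $\theta=1$, so that $\|L\|\le\lambda=\eta/(1-\eta)$.

By Poisson summation, level discreteness adds only terms damped by $e^{-2\pi^2T/\omega}$ to the Sommerfeld expansion. Hence $\mu\simeq E_F$, $|\dot\mu|\lesssim T^2/E_F$, and the total energy obeys $\dot{\mathcal E}\simeq\pi^2NE_Ft^2$.

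Choose $\varphi=(b+\Sigma)^{-1}\dot\rho$. Then $e=0$ and $N_\varphi$ is the projection of $\psi$ onto linear statistics. Equation (11), with $\langle\operatorname{Tr}C^2\rangle\le\lambda\eta N$, gives

$$
I-I_{\rm lin}\le\frac{2\lambda\eta N}{b^2}\,\sup_{x,y}\sum_l\Delta_l(x,y)^2 . \tag{16}
$$

In Eq. (13) put $z=\tau+i\xi$ with $\tau=1/E_F$. The representation of $\dot f$ has amplitude

$$
\mathcal A(z)=(T\partial_T+\dot\mu z)\frac{\pi T}{\sin\pi Tz},\qquad|\mathcal A|\lesssim T^2|z|e^{-2T|\xi|}.
$$

The Mehler kernel is $O(1/|z|)$ for $|\xi|\le\pi/2\omega$ and $O(E_F)$ everywhere. Apart from a factor of modulus at most one, $\dot K_l(x,y)$ is the Fourier transform in $\xi$, at frequency $l\omega$, of

$$
H(\xi)=\mathcal A(z)\,e^{z(\mu-\omega/2)}e^{-zh_\perp}(x,y).
$$

We periodize $H$ with period $2\pi/\omega$, apply Parseval's identity, and use Cauchy–Schwarz with weight $e^{T|\xi|}$:

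$$
\sum_l\dot K_l(x,y)^2\lesssim\frac1\omega\int|H|^2e^{T|\xi|}d\xi\lesssim\frac{T^3+TE_F^2e^{-\pi T/\omega}}\omega\lesssim\frac{T^3}\omega .
$$

For the column density, the sum over layers supplies a factor $1/[2\sinh(\omega z/2)]$. The same estimates then give $|\dot n|\lesssim n_0t^2\ln(1/t)$.

The equation for $\varphi$ reads $(b+\rho)\varphi=\dot\rho+\eta^2P\varphi$, where $P\ge0$ and $\eta^2\int P\,dy\le\rho$. It is solved by iteration, and $\|\varphi\|_\infty\le\|\dot\rho\|_\infty/b\lesssim t^2\ln(1/t)$.

Since $f\le e^{(\mu-E)/E_F}$, we have $|\kappa'_l(x,y)|\lesssim\|\varphi\|_\infty E_Fe^{-\epsilon_l/E_F}$. Therefore

$$
\sum_l\kappa_l'(x,y)^2\lesssim t^4\ln^2(1/t)\,E_F^3/\omega\lesssim T^3/\omega .
$$

Equation (16) now yields $I-I_{\rm lin}\lesssim Nt^4\omega/T$.

For a lower bound on $I_{\rm lin}$, use the weight $V$ restricted to $V<4E_F$. Its variance is $O(NE_F^2)$. The virial theorem gives $\int\dot nV=\dot{\mathcal E}/3$. The excluded region is exponentially small in $1/t$, by $|\dot f|\lesssim e^{(\mu-E)/2T}$ and Mehler's formula. Hence $I_{\rm lin}\gtrsim Nt^4$, which proves Result 1(c).

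### Uniform gas

Let $\Omega$ be the volume and $s=k_Fr$. Put $j(s)=\cos s$, $J_0(s)$ or $\sin s/s$ for $d=1,2,3$. Then $K(r)=\int f(E)g(r,E)\,dE$, where $g=\nu(E)j(\sqrt{2E}\,r)$ and $\nu$ is the density of states.

For $|E-\mu|<\mu/2$ and $i\le2$,

$$
|\partial_E^ig|\lesssim nE_F^{-1-i}(1+s)^{i-(d-1)/2}.
$$

Other energies contribute $O(ne^{-1/4t})$ to $\dot K$. The moments of $\dot f$ are

$$
\int\dot f=\dot\mu\simeq-\frac{\pi^2T^2}3\frac{\nu'}\nu,\qquad\int(E-\mu)\dot f=\frac{\pi^2T^2}3,\qquad\int|E-\mu|^i|\dot f|\lesssim T^{i+1}.
$$

We Taylor expand $g$ about $\mu$, and for $s>1/t$ we bound $g$ directly. For $K$ itself we average the zero-temperature kernel $-d\,n\,j'(s)/s$ over Fermi energies with weight $-f'$. This gives

$$
|K|\lesssim n(1+s)^{-(d+1)/2},\qquad\dot K^2\lesssim n^2t^4\,[\min(1+s,1/t)]^{3-d}, \tag{17}
$$

$$
K\dot K=-\frac{\pi^2d^2}{12}n^2t^2j'(s)^2+O\big(n^2t^3(1+s)^{2-d}\big)\qquad(s\le1/t). \tag{18}
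$$

*Upper bound.* Here $\dot\rho=0$, so Eq. (11) with $\varphi=0$ gives

$$
I\le\frac{2\eta^2\Omega}{b^2}\int\dot K(r)^2\langle C(0,r)^2\rangle\,d^dr . \tag{19}
$$

We claim that

$$
\int_{|r|>R}\langle C(0,r)^2\rangle\,d^dr\lesssim\frac n{1+k_FR}. \tag{20}
$$

For $k_FR\lesssim1$ this follows from $C^2\le\lambda C$. For larger $R$, let $q$ be a reciprocal lattice vector. The boosted operator $L_q=e^{iqx}Le^{-iqx}$ defines the same point process as $L$, with $C_q=e^{iqx}Ce^{-iqx}$.

Let $L_-=\min(L,L_q)$, taken in momentum space, with associated $\kappa_-$ and $C_-$. The Schur complement is monotone in $L$, so $0\le C-C_-\le\lambda$.

Determinantal processes with kernels $\kappa_-\le\kappa$ can be coupled so that $X_-\subset X$ [17]. Each added point subtracts from $C_-$ a positive rank-one operator of norm at most $\lambda$. Therefore

$$
\langle\operatorname{Tr}C_-(X)\rangle\ge\operatorname{Tr}\kappa_--\lambda\operatorname{Tr}(\kappa-\kappa_-),
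$$

and consequently $\langle\|C-C_-\|_2^2\rangle\le\lambda(1+\lambda)\operatorname{Tr}(\kappa-\kappa_-)$. The same bound holds for $C_q$. The triangle inequality gives

$$
2\Omega\int(1-\cos q\cdot r)\langle C(0,r)^2\rangle\,d^dr\le2\lambda(1+\lambda)\operatorname{Tr}|\kappa-\kappa_q|\lesssim N|q|/k_F .
$$

Average over $q$ in a cube whose side is a large constant times $1/R$. The average of $1-\cos q\cdot r$ then exceeds $1/2$ for $|r|>R$, which proves Eq. (20).

Inserting Eqs. (17) and (20) into Eq. (19) and integrating by parts,

$$
I\lesssim Nt^4\Big[1+(3-d)\int_1^{1/t}s^{1-d}\,ds\Big].
$$

These are the upper bounds in Eq. (5).

*Lower bound.* Normalize the filter as $w=\kappa\dot\kappa$, a pointwise product, and put $\Gamma=\Omega\int(K\dot K)^2$. Then $\|w\|_2^2=\eta^4\Gamma$ and $d\langle Q\rangle/d\ln T=-2\eta^4\Gamma$.

The connected correlation functions of the image are $u_2=-\kappa_{12}^2$, $u_3=2\kappa_{12}\kappa_{23}\kappa_{31}$, and $u_4$, which is minus the sum over six directed four-cycles. With $B=b+\Sigma$,

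$$
\operatorname{Var}Q=2\operatorname{Tr}(wBwB)+2\int w_{12}^2u_2+4\int w_{12}w_{13}u_3+\int w_{12}w_{34}u_4 .
$$

The four terms are bounded as follows.

- The first is at most $2(b+\eta n)^2\|w\|_2^2$, since $0\le B\le b+\eta n$.
- The second is nonpositive.
- The third is at most $8\eta^3n^2\|w\|_2^2$, since $\|\kappa\|\le\eta$ and $|\kappa_{12}|\le\eta n$.
- In the fourth, four cycles each give $-\operatorname{Tr}(\tilde w\kappa\tilde w\kappa)\le0$, where $\tilde w_{12}=w_{12}\kappa_{12}$. The other two are each at most $\eta^4n^2\|w\|_2^2$. This follows by applying Cauchy–Schwarz to $(w_{12}\kappa_{13}\kappa_{24})(w_{34}\kappa_{32}\kappa_{41})$.

Hence

$$
I_Q\ge\frac{2\eta^4\Gamma}{(b+\eta n)^2+5\eta^3n^2}. \tag{21}
$$

Integrating the square of Eq. (18) up to a small constant times $1/t$ gives the lower bounds in Eq. (5).

*Probe volumes.* For cubes of side $a$, Eq. (9) gives $\operatorname{Var}F\ge2b^2\Omega a^d$. Equation (17) gives $|K\dot K|\lesssim n^2t^2(1+s)^{1-d}$, so the signal is $O(Nt^2k_Fa)$. It follows that $I_F\lesssim Nt^4(k_Fa)^{2-d}$.

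*Constants for $d=3$.* The Fourier transform of $j'(s)^2$ is $\pi^2(1/q-q/2)$ for $q<2$ and zero beyond. This follows by applying $-\nabla_q^2$ to the overlap $1-3q/4+q^3/16$ of two Fermi spheres. Parseval's identity gives $\int j'^4\,d^3s=7\pi^2/15$. By Eqs. (17), (18) and dominated convergence,

$$
\Gamma\simeq\frac{7\pi^4}{160}Nn^2t^4 .
$$

With Eq. (21), this is the left side of Eq. (6).

For the right side, write $\langle C(0,r)^2\rangle=\eta^2K^2+\operatorname{Var}C(0,r)$. Since $C\le L$,

$$
\Omega\int\operatorname{Var}C(0,r)\,d^3r\le\operatorname{Tr}(\kappa L-\kappa^2)\le\frac{\eta^3N}{1-\eta}.
$$

In three dimensions $|g|\le\nu$ and $|\partial_Eg|\le\nu/2E$. The moments of $\dot f$ then give $\sup_r|\dot K|\le[1+o(1)]\pi^2nt^2/2$. Equation (19) becomes

$$
I\le[1+o(1)]\,\frac{2\eta^4\Gamma}{b^2}\Big(1+\frac{40}7\,\frac\eta{1-\eta}\Big),
$$

which completes the proof of Eq. (6).
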